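\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\Large
{\bf Universal large deviations from the random model of diffusion
in chaotic systems}
\end{center}

{\bf Abstract.} According to the random model of Robnik, Dobnikar,
Rapisarda, Prosen and Petkov\v sek, a chaotic orbit of length $j$ occupies a
fraction $\rho(j)\approx 1-\exp(-j/N)$ of $N$ equal cells. We find the exact
exponential order of the probability that a deterministic orbit falls short
of this law, without assuming that successive cells are uncorrelated. The
result holds for finite horizon Sinai billiards, for area preserving Anosov
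maps of the torus, and for full branch expanding maps and the ergodic
logistic map. If $j/N\to t$ and $0<r<1-e^{-t}$, the initial conditions with
$\rho(j)\le r$ have measure $\exp[-(J(t,r)+o(1))\,\lambda j/\log N]$. The
system enters only through its Lyapunov exponent $\lambda$. The function $J$
is universal and is given by a variational formula. It lies within $\sqrt r/t$
of $\log(1/r)$, and it vanishes linearly, with an explicit slope, at
$r=1-e^{-t}$. An excess of occupied cells is infinitely more costly on the
same scale. The exponential law for almost every orbit follows. The scale
$N/\log N$ is to be compared with $N$ in the random model, and with
$N/\log^2N$ in the concentration bound known for the maps $x\mapsto bx \bmod 1$.

\newpage

A standard way to measure a chaotic component of a Hamiltonian system is to
cover the Surface of Section by a fine grid, follow one orbit, and count the
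cells which it enters. To judge such a count one needs the distribution of
$\rho(j)$, the fraction of the $N$ equal cells occupied after $j$ iterations.
Robnik, Dobnikar, Rapisarda, Prosen and Petkov\v sek (1997) proposed the
{\em random model}, in which successive cells are drawn independently. They
solved it exactly, obtained
\beq
\rho(j)\approx 1-\exp(-j/N),
\label{law}
\eeq
and observed this law numerically in several deterministic systems. The
independence was an assumption, motivated by large Lyapunov exponents. The
model has since served as the reference against which stickiness is measured
(Lozej and Robnik 2018a,b). Within it, a fixed deviation of either sign from
(\ref{law}) has a probability exponentially small in $N$, with a known rate
(Boucheron, Gamboa and L\'eonard 2002, Dupuis, Nuzman and Whiting 2004).

For deterministic systems, the visits to one small target are well understood
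(Hirata 1993, Chazottes and Collet 2013, P\`ene and Saussol 2016), and there
are estimates of the time needed to visit all targets (Jurga and Todd 2022).
The law (\ref{law}) for almost every single orbit was proved by Peres and
Weiss for $x\mapsto bx \bmod 1$ with $b$-adic cells (see \'Alvarez, Becher and
Mereb 2022). Analogues hold for exponentially $\psi$-mixing shifts (\'Alvarez
et al 2024) and for piecewise expanding interval maps (Kirsebom, Kunde and
Persson 2026). The proof of Peres and Weiss bounds the probability of a fixed
deviation by $\exp(-cN/\log^2N)$. We know of no earlier determination of the
true rate for a deterministic system. Here we obtain it, constant included,
for a class which contains two-dimensional Hamiltonian examples.

Let $T$ be a map of $M=[0,1]^D$, $D=1$ or $2$, which preserves the Lebesgue
measure $\mu$ and is ergodic. Its derivative is denoted by $T'$. For $D=2$ we
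assume that $T$ is invertible and $|\det T'|=1$, up to null sets. The cells
are $N$ equal intervals or squares, and $\rho(j)$ is the fraction of them met
by $x,Tx,\dots,T^{j-1}x$. We make two hypotheses, in which $C,c$ are positive
constants. Both will be verified for specific systems at the end.

{\bf (H1)} {\em Smoothness and hyperbolicity.} The functions
$\log\|(T')^{\pm1}\|$ are integrable and the largest Lyapunov exponent
$\lambda$ is positive. For small $u>0$ there is a set $M_u$ with
$\mu(M_u)\ge 1-Cu^c$ such that
\[
|Ty-Tx-T'(x)(y-x)|\le Cu^c|y-x|
\qquad\mbox{for } x\in M_u,\ |y-x|\le u .
\]
For $D=2$ the same holds for $T^{-1}$.

{\bf (H2)} {\em Coding by independent variables.} For some integer $d\ge1$, a
random orbit $x_{i+1}=Tx_i$, $i\in\mathbb Z$, with each $x_i$ of law $\mu$, is
a function of independent uniform variables $\eta_i\in[0,1]$,
$i\in d\mathbb Z$, called the {\em noise}. For all $i$ and $m\ge0$ there are
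an event $G_{i,m}$ and a random point $x_{i,m}$, depending only on the noise
in $[i-m,i+m]$, such that
\[
\PP(G_{i,m})\ge 1-Ce^{-cm},\qquad
|x_i-x_{i,m}|\le Ce^{-cm}\quad\mbox{almost surely on } G_{i,m}.
\]
All these objects commute with the shift of time by $d$.

The rate function makes no reference to $T$. Let $Q$ be a stationary process
with values in $[0,1]$, in which $m$ consecutive values have a joint density
$f_m$ for every $m$. Put
\[
\Ent f=\int f\log f,\qquad
H(Q)=\lim_{m\to\infty}\frac{\Ent f_m}{m},\qquad
\Phi_t(f)=\int(1-e^{-tf}).
\]
Since $\Ent f_m$ is superadditive, the limit exists and $\Ent f_m\le mH(Q)$.
We define
\beq
J_k(t,r)=\inf\{kH(Q):\Phi_t(f_k)\le r\},\qquad
J(t,r)=\lim_{k\to\infty}J_k(t,r).
\label{defJ}
\eeq

Our results are the following. Assume (H1) and (H2), let $N\to\infty$ with
$j/N\to t\in(0,\infty)$, and write $r_*=1-e^{-t}$.

{\bf (R1)} {\em For $0<r<r_*$,}
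\beq
\lim\frac{\log N}{j}\,\log\mu\{\rho(j)\le r\}=-\lambda J(t,r).
\label{main}
\eeq

{\bf (R2)} {\em For $r>r_*$,}
\beq
\lim\frac{\log N}{j}\,\log\mu\{\rho(j)\ge r\}=-\infty .
\eeq

{\bf (R3)} {\em The limit in (\ref{defJ}) exists, equals $\sup_kJ_k$, and is
continuous in $r>0$. For $0<r<r_*$,}
\beq
\log\frac1r-\frac{\sqrt r}{t}\le J(t,r)\le\log\frac1r .
\label{sandwich}
\eeq
{\em Moreover $J(t,r)/(r_*-r)$ is at least $\kappa(t)$, and tends to
$\kappa(t)$ as $r\uparrow r_*$, where}
\beq
\kappa(t)=\inf_{b>0,\ b\ne1}\
\frac{b\log b-b+1}{e^{-tb}-e^{-t}+te^{-t}(b-1)}>0 .
\label{kappa}
\eeq

The probabilities in (R1) and (R2) are thus summable in $N$. The
Borel--Cantelli lemma for rational $t$ and $r$, together with the monotonicity
of $\rho(j)$ in $j$, gives the exponential law in the form
\beq
\sup_{j\ge1}\left|\rho(j)-(1-e^{-j/N})\right|\longrightarrow0
\qquad\mbox{for almost every } x .
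\eeq

The mechanism is simple to describe. A cell records the coarse history of an
orbit during
\beq
n=\lceil\lambda^{-1}\log N\rceil
\eeq
iterations. An orbit which avoids a region of measure $s/n$ pays about
$e^{-sj/n}$ in probability, and has only a fraction $e^{-s}$ of the cells at
its disposal. Formula (\ref{defJ}) optimizes over all weak biases of this kind.

Several ideas are borrowed. A constraint of the form $\int(1-e^{-tf})\le r$
appears in the work of van den Berg, Bolthausen and den Hollander (2001) on
the Wiener sausage. Our upper bound uses a second sample in the manner of
Vapnik and Chervonenkis (1971), and conditioning on a convex constraint as in
Csisz\'ar (1984). Our lower bound uses markers, a device from finitary coding
(Keane and Smorodinsky 1977).

\bigskip

We begin with the proof of (R3). Any cube $[0,1]^b$ can be identified with
$[0,1]$ as a measure space. Let $Q$ be admissible for $J_m$, and group its
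values into blocks of $b=\lceil m/k\rceil$. This multiplies $H$ by $b$, and
$\Phi_t(f_{kb})\le\Phi_t(f_m)$ by Jensen's inequality. Hence
$J_k\le(kb/m)J_m$, so $\liminf_mJ_m\ge\sup_kJ_k$ and the limit exists.

Independent values uniform on $[0,r^{1/k}]$ give the upper bound in
(\ref{sandwich}). For the lower bound let $f=f_k$ be admissible and put
$y=1-e^{-tf}$. Jensen's inequality for the density $f$ gives
\[
\log r\ge\int f\log\frac yf=-\Ent f-\frac1t\int\log y\,\log(1-y).
\]
From $\log(1/y)\le(1-y)/\sqrt y$ we get $\log y\log(1-y)\le\sqrt y$. It
remains to use $\int\sqrt y\le\sqrt r$ and $\Ent f\le kH(Q)$.

The ratio in (\ref{kappa}) extends to a positive continuous function on
$[0,\infty)$ which tends to infinity, so $\kappa(t)>0$. Clearing the
denominator, putting $b=f$ and integrating, we find
$\Ent f\ge\kappa(t)(r_*-\Phi_t(f))$. Thus $J\ge\kappa(t)(r_*-r)$. Conversely,
take independent values whose density is $b$ on $[0,s/k]$ and constant
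elsewhere. As $k\to\infty$ we have $kH(Q)\to s(b\log b-b+1)$. Under the
Lebesgue measure $f_k$ tends in law to $e^{-s(b-1)}b^Z$, where $Z$ is Poisson
with mean $s$. Therefore
\[
r_*-\lim_k\Phi_t(f_k)=s\,[e^{-tb}-e^{-t}+te^{-t}(b-1)]+O(s^2).
\]
Letting $s\to0$ and optimizing over $b$ gives the slope.

To prove continuity, fix $r_0,s>0$ and let $r\ge r_0$. In (\ref{defJ}) we may
assume $\Ent f_k\le 1+|\log r_0|$. Such densities are uniformly integrable, so
the measure of $\{f_k\ge1/2\}$ is bounded below, uniformly in $k$. Pair $Q$
with an independent sequence of independent values uniform on $[0,e^{-s/k}]$.
This adds $s$ to $kH(Q)$ and lowers $\Phi_t(f_k)$ by $\int\chi(f_k)$, where
\[
\chi(b)=1-e^{-tb}-e^{-s}(1-e^{-te^sb})
\]
is strictly increasing and $\chi(0)=0$. Hence $J(t,r-\sigma)\le J(t,r)+s$ for
some $\sigma>0$ independent of $r\ge r_0$. Since $J$ is nonincreasing in $r$,
it is continuous, and (R3) is proved.

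\bigskip

Next we make precise what a cell records. Below, {\em with high probability}
means with probability tending to one as $N\to\infty$, and $C$ may change from
line to line. The side $\delta=N^{-1/D}$ of a cell is comparable to
$e^{-\lambda n/D}$. Put $i_0=0$ if $D=1$ and $i_0=\lfloor n/2\rfloor$ if
$D=2$, and let $z_i\in\{1,\dots,N\}$ label the cell containing $x_{i+i_0}$.
The sequence $(x_i)$ is stationary, so we may take $N\rho(j)$ to be the number
of distinct values among any $j$ consecutive $z_i$. For fixed $0<\eps\le1/4$
the following facts hold, uniformly in $i$.

{\bf (G1)} {\em There are $\gamma>0$ and nonrandom points $\hat x_l(z)$ such
that, with high probability, $|x_{i+l}-\hat x_l(z_i)|\le e^{-\gamma n}$ for
all $\eps n\le l\le(1-\eps)n$.}

{\bf (G2)} {\em There is a function $z_i'$ of the noise in
$[i-\eps n,\,i+n+\eps n]$ such that $z_i'\in\{0,z_i\}$ almost surely, and
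$z_i'=z_i$ with high probability.}

{\bf (G3)} {\em If $h\ge1$ and $hu\to0$, then
$\PP(|x_l-x_0|\le u\mbox{ for some }1\le l\le h)\to0$.}

To prove (G1) and (G2) we take $i=0$, the other residues modulo $d$ being the
same. Choose $0<\gamma<\eps\min(\lambda,c)/2$, put $u=e^{-\gamma n}$, and take
$\beta>0$ much smaller than $\gamma$ and $c\gamma$. We apply the
Oseledets--Pesin reduction theorem (Katok and Hasselblatt 1995, Theorem
S.2.10) to the two-sided orbits. It provides matrices $\Gamma_l$, with
$\log\|\Gamma_l^{\pm1}\|=o(|l|)$ almost surely, such that
$\Gamma_{l+1}^{-1}T'(x_l)\Gamma_l$ is diagonal. The logarithms of the moduli
of the diagonal entries are within $\beta$ of $\lambda$ and, for $D=2$, of
$-\lambda$. With high probability the orbit lies in the set $\Omega$ on which
$x_l\in M_u$ and $\|\Gamma_l^{\pm1}\|\le e^{\beta n}$ for $0\le l\le n$, and
$x_{i_0}$ is farther than $\delta/n$ from the boundary of its cell.

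Let $(x_l)\in\Omega$, let $(y_l)$ be another orbit, and put
$v_l=\Gamma_l^{-1}(y_l-x_l)$, measured in the maximum norm. As long as
$|y_l-x_l|\le u$, (H1) shows that $v_{l+1}$ is the image of $v_l$ under the
diagonal matrix, up to an error $Ce^{(2\beta-c\gamma)n}|v_l|=o(|v_l|)$. For
$D=2$ the same is true backwards. So $|v_l|$ grows by at most
$e^{\lambda+2\beta}$ per step. If $y_{i_0}$ is in the cell of $x_{i_0}$,
induction from $i_0$ gives
\[
|y_l-x_l|\le Ce^{(4\beta-\lambda\eps)n}\le u,\qquad \eps n\le l\le(1-\eps)n .
\]
Choosing one orbit $y$ for each cell proves (G1).

Suppose instead that $|y_l-x_l|\le u$ for all $0\le l\le n$. If the expanding
component of $v_{i_0}$ is the larger one (or the only one), it remains so and
grows by at least $e^{\lambda-2\beta}$ per step up to time $n$. Otherwise the
other component does the same backwards to time $0$. In both cases
\[
|y_{i_0}-x_{i_0}|\le C\delta e^{(4\beta-\gamma)n}<\delta/n ,
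\]
so the two orbits have the same $z_0$. Now set $z_0'=z$ if $z_0=z$ has
conditional probability one given the noise in $[-\eps n,n+\eps n]$, and
$z_0'=0$ if there is no such $z$. The event
$\bigcap_{0\le l\le n}G_{l,\lfloor\eps n\rfloor}$ depends on this noise only
and has high probability. On it, almost all completions of the noise give
orbits within $u$ of one another at the times $0,\dots,n$. If $\Omega$ has
positive conditional probability, they therefore all have the same $z_0$. This
proves (G2).

For (G3), note that (H2) implies, for every point $y$ and every $u\ge0$,
\beq
\PP(|x_{l,m}-y|\le u)\le C(u+e^{-cm}).
\label{ball}
\eeq
The points $x_{0,m}$ and $x_{l,m}$ are independent when $2m<l$, whence
$\PP(|x_l-x_0|\le u)\le C(u+e^{-cl/2})$. Taking $u=0$ and large multiples of a
period shows that periodic points have measure zero. Hence each fixed $l$
contributes $o(1)$ to (G3), while all $l>l_0$ together contribute at most
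$C(hu+e^{-cl_0/2})$. This proves (G3).

\bigskip

We now turn to the upper bounds. The plan is to express the number of occupied
cells through conditional probabilities of visits, and then to estimate the
entropy needed to make these probabilities uneven. Fix $0<\theta<1/2$ and an
integer $k\ge1$. Put $K=k+5$ and $\eps=1/(4k)$, and let $\ell$ be the least
multiple of $d$ not smaller than $n/k$. Let $\xi_a$ be the noise in
$[a\ell,(a+1)\ell)$, regarded as one uniform variable, and let $\FF_a$ be
generated by the $\xi_b$, $b\le a$. Let $I_a$ be the set of the $\ell$ times
$i$ with $(a-1)\ell\le i+n<a\ell$.

We claim that there are sets $S_a=S(\xi_{a-K+1},\dots,\xi_a)$, contained in
$\{z_i:i\in I_a\}$, such that
\beq
\begin{gathered}
S_a\cap(S_{a-1}\cup S_{a-2})=\emptyset,\qquad \EE|S_a|=(1-o(1))\ell,\\
p_a(z):=\PP(z\in S_a\,|\,\FF_{a-3})\le 1/n .
\end{gathered}
\label{sets}
\eeq
Indeed, the set $S_a^0$ of the nonzero $z_i'$, $i\in I_a$, depends only on
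$\xi_{a-k-2},\dots,\xi_a$. By (G2) and (G3), the set
$S_a^1=S_a^0\setminus(S_{a-1}^0\cup S_{a-2}^0)$ has mean size $(1-o(1))\ell$.
We obtain $S_a$ by deleting from $S_a^1$ the cells for which
$p^1(z)=\PP(z\in S_a^1|\FF_{a-3})$ exceeds $1/n$. To count the deleted cells,
take $l=\lfloor(1-\eps)n\rfloor$ and $m=\lfloor\eps n\rfloor$. For $i\in I_a$
the point $x_{i+l,m}$ is independent of $\FF_{a-3}$. By (G1) and (H2) it is
exponentially close in $n$ to $\hat x_l(z_i)$, outside an event $E_i$ of
probability $o(1)$. So (\ref{ball}) gives, for some $\gamma'>0$,
\[
p^1(z)\le C\ell e^{-\gamma'n}+\sum_{i\in I_a}\PP(z_i=z,\ E_i\,|\,\FF_{a-3}).
\]
For large $N$, if $p^1(z)>1/n$ then $p^1(z)$ is at most twice the last sum.
The mean number of deleted cells is thus at most $2\sum_i\PP(E_i)=o(\ell)$,
which proves (\ref{sets}). Note also that $\sum_zp_a(z)\le\ell$ and
$\EE p_a(z)\le\ell/N$.

Fix an integer $L\ge K\max(1,2t/\theta)$ and put $W=\lfloor j/(L\ell)\rfloor$.
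We let our $j$ times begin with $I_1,\dots,I_{WL}$, and cut
$\xi_1,\dots,\xi_{WL}$ into $W$ {\em stretches} of $L$ variables. An index $a$
is {\em interior} if $\xi_{a-K+1},\dots,\xi_a$ lie in one stretch. The first
$W_0=\lceil\theta W\rceil$ stretches form the {\em sample}, and the other
$W_1=W-W_0$ are the {\em working} stretches. Let $R^*$ be the size of the
union of the $S_a$ over all interior $a$, and let $R$ be the same for the
working stretches alone. Then
\beq
R\le R^*\le N\rho(j),\qquad R^*-R\le(t\theta+o(1))N .
\label{RR}
\eeq
Let $\Lambda^{(s)}(z)$ be the sum of $p_a(z)$ over the interior indices of the
stretch $s$, and put
\[
\Lambda=\sum_{s>W_0}\Lambda^{(s)},\qquad
\hat\Lambda=\frac{W_1}{W_0}\sum_{s\le W_0}\Lambda^{(s)},\qquad
A=\{\|\Lambda-\hat\Lambda\|_1\le\theta N\},
\]
where $\|\cdot\|_1$ is the sum of absolute values over the cells.

The sample predicts $\Lambda$ even on very rare events. To see this, freeze
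the noise and permute the stretches at random. Then $\Lambda(z)-\hat\Lambda(z)$
has mean zero and variance at most $\theta^{-1}\sum_s\Lambda^{(s)}(z)^2$. Since
$\Lambda^{(s)}(z)\le L/n$ and $\sum_{s,z}\Lambda^{(s)}(z)\le j$, the
Cauchy--Schwarz inequality bounds the mean of $\|\Lambda-\hat\Lambda\|_1$ by
$(NLj/\theta n)^{1/2}=o(N)$, whatever the noise. The stretches are
exchangeable. Hence, for large $N$ and every event $\mathcal E$ determined by
the symmetric quantity $R^*$,
\beq
\PP(\mathcal E)\le 2\,\PP(\mathcal E\cap A).
\label{sym}
\eeq

We next compare $R$ with $\sum_z(1-e^{-\hat\Lambda(z)})$. For this step only,
set $S_a=\emptyset$ and $p_a=0$ unless $a$ is interior to a working stretch.
Let $U_a(z)$ be the indicator that $z$ lies in no $S_b$ with $b\le a$, and put
\[
\Lambda_a=\sum_{b\le a}p_b,\qquad
\psi_a=\min(1,e^{\Lambda_a-\hat\Lambda}),\qquad
\Psi_a=\sum_zU_a(z)\psi_a(z).
\]
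The initial value of $\Psi$ is $\sum_ze^{-\hat\Lambda(z)}$. Its final value
differs from $N-R$ by at most $\sum_z(\hat\Lambda-\Lambda)^+$. By the
disjointness in (\ref{sets}) we have $U_a=U_{a-1}-U_{a-3}1_{S_a}$, and so
\beq
\begin{split}
\Psi_a-\Psi_{a-1}=\Delta_a&-\sum_z(U_{a-3}-U_{a-1})\psi_ap_a\\
&-\sum_zU_{a-1}(\psi_ap_a-\psi_a+\psi_{a-1}),
\end{split}
\label{incr}
\eeq
where $\Delta_a=\sum_zU_{a-3}\psi_a(p_a-1_{S_a})$. The first sum in
(\ref{incr}) lies between $0$ and $2\ell/n$. The bracket in the second lies in
$[0,p_a^2]$ if $\Lambda_a\le\hat\Lambda$, and in $[0,p_a]$ otherwise. For a
given cell, the $p_a$ of the latter kind add up to at most
$(\Lambda-\hat\Lambda)^++1/n$. Summing over $a$ we obtain
\beq
\Big|R-\sum_z(1-e^{-\hat\Lambda(z)})\Big|
\le\Big|\sum_a\Delta_a\Big|+\|\Lambda-\hat\Lambda\|_1+\frac{3j+N}{n}.
\label{key}
\eeq
Whenever $a$ is interior to a working stretch, $U_{a-3}\psi_a$ is
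$\FF_{a-3}$-measurable. Thus $\EE(\Delta_a|\FF_{a-3})=0$, and
$|\Delta_a|\le\ell$. Azuma's inequality on each residue class modulo 3 yields
\beq
\PP\Big(\Big|\sum_a\Delta_a\Big|>\theta N\Big)
\le6\exp\Big(-\frac{\theta^2N^2}{18j\ell}\Big)
=\exp\Big[-\Big(\frac{\theta^2k}{18t^2}+o(1)\Big)\frac jn\Big].
\label{azuma}
\eeq

For the upper bound in (R1) we apply (\ref{sym}) to $\{R^*\le rN\}$, which
contains $\{\rho(j)\le r\}$. On its intersection with $A$, outside the event
in (\ref{azuma}), inequality (\ref{key}) gives
\beq
\sum_z(1-e^{-\hat\Lambda(z)})\le(r+3\theta)N .
\label{small}
\eeq
Fix a sample satisfying (\ref{small}). Then $A$ is an event concerning the
$B=W_1L$ working variables, of probability $P_A$, say, and we may assume
$P_A>0$. Condition these variables on $A$, concatenate independent copies of
the result, and choose the origin uniformly within one copy. This defines a
stationary process $Q$ with $f_m\le P_A^{-(m/B+2)}$, so that
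\beq
H(Q)\le B^{-1}\log(1/P_A).
\label{HA}
\eeq
Write $p_a(z)=p(z|\xi_{a-K+1},\dots,\xi_a)$ and put
\[
g(z)=\frac{tN}{\ell}\int p(z|w)f_K(w)\,dw .
\]
With $B$ in place of $tN/\ell$, this would be the mean of $\Lambda$ given $A$,
plus the contribution of fewer than $W_1K$ noninterior indices, each of mass
at most $\ell$. Since $B\ell=(1-\theta+o(1))tN$, for large $N$ we have
\beq
\|g-\hat\Lambda\|_1\le\theta N+W_1K\ell+|tN-B\ell|\le(2+t)\theta N .
\label{gL}
\eeq
For each $z$ the measure $(N/\ell)\,p(z|w)\,dw$ has mass at most one. The
function $1-e^{-tb}$ is concave in $b$ and vanishes at zero, so Jensen's
inequality gives
\[
\frac1N\sum_z(1-e^{-g(z)})
\ge\int(1-e^{-tf_K(w)})\,\frac{\sum_zp(z|w)}{\ell}\,dw
\ge\Phi_t(f_K)-\Big(1-\frac{\EE|S_a|}{\ell}\Big).
\]
Together with (\ref{sets}), (\ref{small}) and (\ref{gL}), this shows that
$\Phi_t(f_K)\le r+(6+t)\theta$. By (\ref{HA}),
\[
\log(1/P_A)\ge (B/K)\,J_K(t,r+(6+t)\theta),
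\]
uniformly over the samples considered. Adding the probability (\ref{azuma}),
we conclude that
\[
\limsup\frac nj\log\mu\{\rho(j)\le r\}
\le-\min\Big\{\frac{\theta^2k}{18t^2},\
(1-\theta)\frac kK\,J_K(t,r+(6+t)\theta)\Big\}.
\]
Let $k\to\infty$ and then $\theta\to0$. By (R3) this gives the upper bound in
(\ref{main}).

The same estimates prove (R2). Let $X_s\in[0,1]$ be the sum of
$(\ell-|S_a|)/(L\ell)$ over the interior indices of the stretch $s$. For large
$N$,
\[
N\rho(j)-R^*\le\theta N+L\ell\sum_sX_s .
\]
The $X_s$ are independent and have mean $o(1)$. For every fixed $b>0$, the
probability that the last term exceeds $\theta N$ is therefore at most
$e^{-b\theta N/(L\ell)}(1+o(1))^W$. As $b$ is arbitrary, this probability is
superexponentially small in $j/n$. It remains to apply (\ref{sym}) to
$\{R^*\ge(r-2\theta)N\}$. Since $\|\hat\Lambda\|_1\le j$, concavity gives
$\sum_z(1-e^{-\hat\Lambda(z)})\le(r_*+o(1))N$. If $(5+t)\theta<r-r_*$, then on
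$A$ the inequalities (\ref{RR}) and (\ref{key}) force the event in
(\ref{azuma}). Letting $k\to\infty$ proves (R2).

\bigskip

For the lower bound in (R1) we must show that the given system can imitate any
process $Q$. We shall write $Q$ into the rare visits of the orbit to a small
box, from where the cells can read it. Fix $0<r'<r$ and $0<\eps<1/4$ with
$r'+(1+3t)\eps<r$. Take $k$ so large that a Poisson variable of mean
$(1+\eps)k$ is at least $k$ with probability $\varpi\ge1-\eps$. Since
$J_k\le J$, there is a $Q$ with $\Phi_t(f_k)\le r'$ and
$kH(Q)\le J(t,r')+\eps$. Divide $[0,1]$ into $q$ equal intervals and retain
only the interval containing each value. From now on $f_m$ is the resulting
density with respect to the uniform measure on $\{1,\dots,q\}^m$. By Jensen's
inequality and $L^1$ approximation, for large $q$
\beq
\Ent f_m\le mH(Q)\quad\mbox{for all } m,\qquad \Phi_t(f_k)\le r'+\eps .
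\label{disc}
\eeq

Put $\alpha=(1+\eps)k/(1-2\eps)$, $m=\lceil\log^2n\rceil$ and
$h=\lceil\log^3n\rceil$. Consider an auxiliary grid of $(1+o(1))n/\alpha$ equal
intervals or squares. By (G3) and averaging, it has an element $V$ such that
only a fraction $o(1)$ of the points of $V$ return to $V$ within $h$ steps. By
stationarity the same fraction applies backwards in time. Cut $V$ into $q$
equal boxes $V_1,\dots,V_q$, and call the time $i$ a {\em marker} with {\em
mark} $b$ if $x_{i,m}\in V_b$. Using $x_i$ instead of $x_{i,m}$ would change
this with probability at most $Ce^{-cm}=o(1/n)$.

On the time scale $n$, the markers converge in law to a Poisson process of
intensity $\alpha$ with independent uniform marks. To see this, cut an
interval of length $O(n)$ into pieces of length $h$, separated by gaps of
length $2m+1$. The mean number of markers in the gaps is $O(m/h)=o(1)$. The
pieces are independent. By the choice of $V$, a piece has several markers with
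probability $o(h/n)$, and a single marker with a given mark with probability
$(1+o(1))\alpha h/(qn)$. The classical Poisson limit theorem now applies.

Let $w_i$ be the word formed by the first $k$ marks in
$[i+\eps n,\,i+(1-\eps)n]$, with $w_i=*$ if there are fewer than $k$. With high
probability the orbit stays farther than $e^{-\gamma n}$ from the boundaries
of the boxes during this interval. By (G1) there is thus a nonrandom function
$\omega$ of the cell such that $w_i=\omega(z_i)$ with high probability. Since
$z_i$ is uniformly distributed, for each word $w\ne*$
\beq
N_w:=\#\{z:\omega(z)=w\}=(\varpi q^{-k}+o(1))N .
\label{Nw}
\eeq

Take a multiple $L\ge4/\eps$ of $d$, and cut the times $0,\dots,j-1$ into
$W=\lfloor j/(Ln)\rfloor$ stretches of length $Ln$ and a remainder. Let $\nu$
be the number of markers in a stretch, omitting the first and the last $m$
times. Choose $\nu_0$ which a Poisson variable of mean $\alpha L$ exceeds with
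probability at most $\eps$. Give the stretch the weight $f_\nu$, evaluated at
its sequence of marks, if $1\le\nu\le\nu_0$, and the weight one otherwise. The
mean weight tends to one. Dividing by it we get a probability density $F$,
which depends only on the noise of the stretch and is bounded uniformly in
$N$. By the Poisson limit and (\ref{disc}),
\beq
\limsup\EE(F\log F)\le\alpha LH(Q).
\label{cost}
\eeq
Let $\tilde\PP$ have the density $F_1\cdots F_W$ with respect to $\PP$, with
one factor for each stretch. The stretches remain independent and identically
distributed. In the limit the positions of the markers are still Poisson.
Given the positions, with $\nu\le\nu_0$, the marks are consecutive values of
the discretized process $Q$.

Call a time $i$ {\em regular} if it is at least $2n$ away from the ends of its
stretch, that stretch has $\nu\le\nu_0$, and
\[
z_i'\ne0,\qquad\omega(z_i')=w_i\ne* .
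\]
By (G2) each of these conditions depends only on the noise of the stretch.
Since $F$ is bounded, events of this kind with $\PP$-probability $o(1)$ also
have $\tilde\PP$-probability $o(1)$. For $i$ at least $2n$ away from the ends
we therefore have
\beq
\begin{gathered}
\tilde\PP(i\mbox{ is not regular})\le2\eps+o(1),\\
\tilde\PP(i\mbox{ is regular},\ w_i=w)\le\varpi q^{-k}f_k(w)+o(1).
\end{gathered}
\label{reg}
\eeq
The second line holds because the positions alone decide which $k$ consecutive
marks are read, and $Q$ is stationary. The errors are uniform in $i$, as one
sees by passing to subsequences along which the relative position of $i$ in
its stretch converges.

Let $\tau(z)$ be the $\tilde\PP$-probability that $z_i'=z$ at some regular
time of a given stretch. By (\ref{Nw}) and (\ref{reg}), its average $\tau_w$
over the cells with $\omega(z)=w$ is at most $(f_k(w)+o(1))Ln/N$. By
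independence and concavity, the mean number of cells occupied at regular times
is
\[
\sum_z\big[1-(1-\tau(z))^W\big]
\le\sum_{w\ne*}N_w\big[1-(1-\tau_w)^W\big]
\le(\Phi_t(f_k)+o(1))N .
\]
The mean number of the other times is at most $(3\eps+o(1))j$. So the mean of
$\rho(j)$ under $\tilde\PP$ is at most $r'+(1+3t)\eps+o(1)$. By Markov's
inequality, $\tilde\PP(\rho(j)\le r)$ is bounded away from zero. The variances
of the $\log F_s$ under $\tilde\PP$ are bounded. By (\ref{cost}) and
Chebyshev's inequality, $\sum_s\log F_s\le W(\alpha LH(Q)+\eps)$ with
$\tilde\PP$-probability tending to one. Changing the measure back on the
intersection of the two events, we find
\[
\liminf\frac nj\log\mu\{\rho(j)\le r\}
\ge-\frac{1+\eps}{1-2\eps}\,(J(t,r')+\eps)-\eps .
\]
Let $\eps\to0$ and then $r'\uparrow r$. By the continuity of $J$, the proof of
(R1) is complete.

\bigskip

We now come to specific systems. The results (R1)--(R3) apply to
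{\bf (a)} the tent map, and hence the logistic map $4x(1-x)$ with cells of
equal invariant measure, for which $\lambda=\log2$;
{\bf (b)} uniformly expanding interval maps with finitely many full $C^2$
branches, in the coordinate which makes the absolutely continuous invariant
measure uniform;
{\bf (c)} area preserving $C^2$ Anosov diffeomorphisms of the 2-torus;
{\bf (d)} the bounce map of a Sinai billiard on the 2-torus, with finite horizon
and disjoint smooth scatterers of positive curvature, in the normalized
Poincar\'e--Birkhoff coordinates.
In (c) and (d) the phase space is cut open and laid out as a square, and the
cuts are counted among the singularities.

In each case the singular set consists of finitely many points or curves of
finite length. In (a)--(c) the derivative is piecewise Lipschitz. In (d) the
first two derivatives of $T^{\pm1}$ are bounded by a negative power of the
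distance to the singular set (Katok and Strelcyn 1986). So (H1) holds, with
$M_u$ the set of points farther from the singular set than a small power of
$u$. All these systems are mixing and have $\lambda>0$ (for (d) see Chernov
and Markarian 2006).

In (a), hypothesis (H2) holds because the symbols of the itinerary are
independent. For the other systems we combine three known theorems. Young
(1998) constructed towers with exponential return time tails for (c) and (d).
By Theorem 2.4 of Cuny, Dedecker, Korepanov and Merlev\`ede (2024), such a
system is a measure preserving Lipschitz factor of a tower over a two-sided
sequence of independent, identically distributed letters from a countable
alphabet. The height depends only on the current letter and has exponential
tails. The distance between two points on the same level is exponentially
small in the number of letters on which they agree on both sides. For (b) the
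one-sided version applies (Korepanov 2018). Finally, by Theorem 1 of Angel and
Spinka (2019), a stationary irreducible aperiodic countable Markov chain with
exponential return time tails is a finitary factor of independent, identically
distributed variables, with a coding window that has exponential tails.

The pairs (letter, level) form a Markov chain with exponential return time
tails. Let $d$ be its period, and condition on its cyclic class at time zero.
The law of $x_0$ is then $T^d$-invariant and absolutely continuous with
respect to $\mu$, so it is still $\mu$, by mixing. The theorem of Angel and
Spinka applies to the chain of consecutive $d$-tuples. For a small constant
$c'$, let $G_{i,m}$ be the event that the coding windows of all the states
within time $m/2$ of $i$ lie in $[i-m,i+m]$, and that these states contain at
least $c'm$ letters on each side of $i$. This event depends only on the noise
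in $[i-m,i+m]$. It fails with exponentially small probability, by a union
bound and Cram\'er's bound for the heights. On it, that noise determines $x_i$
to exponential accuracy. The passage from the angle of reflection to its sine
is Lipschitz. The cuts are handled by removing from $G_{i,m}$ the event that
$x_{i,m}$ lies within $Ce^{-cm}$ of one of them. This establishes (H2).

Ergodicity and $\lambda>0$ alone would not suffice. In the stadium billiard,
an orbit which starts in the middle part of a straight side, at an angle less
than $c/j$ from the normal, keeps bouncing between the straight sides for $j$
steps and occupies $O(\sqrt N)$ cells. There $\mu\{\rho(j)\le r\}$ is at least
of order $1/N$. We also make no claim for the standard map or for systems with
a mixed phase space.

\bigskip

In conclusion, the exponential law is a theorem for the systems (a)--(d), but
the probability of falling short of it obeys a universal law different from
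that of the random model. In that model the probability of $\rho(j)\le r$ lies
between $(\lfloor rN\rfloor/N)^j$ and $2^Nr^j$, so for large $t$ it is $r^j$ to
leading exponential order. By (\ref{main}) and (\ref{sandwich}), the
deterministic answer in the same limit is $r^{\lambda j/\log N}$. For this
question an orbit supplies one independent draw per $\lambda^{-1}\log N$
iterations, and no fixed Lyapunov exponent, however large, restores the random
model on a fine grid. Large deficits are also far more probable than large
excesses, even in Anosov systems, which have no sticky objects. Two questions
are left open: a closed form for $J$ at finite $t$, and the exact order of the
probability in (R2).

\section*{References}

\'Alvarez N, Becher V, Cesaratto E, Mereb M, Peres Y and Weiss B 2024
{\em Poisson genericity in numeration systems with exponentially mixing
probabilities}, arXiv:2411.04116

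\'Alvarez N, Becher V and Mereb M 2022 {\em Poisson generic sequences},
arXiv:2202.01632

Angel O and Spinka Y 2019 {\em Markov chains with exponential return times are
finitary}, arXiv:1908.06240

van den Berg M, Bolthausen E and den Hollander F 2001 {\em Ann. Math.}
{\bf 153} 355

Boucheron S, Gamboa F and L\'eonard C 2002 {\em Ann. Appl. Probab.} {\bf 12} 607

Chazottes J-R and Collet P 2013 {\em Ergod. Th. Dynam. Sys.} {\bf 33} 49

Chernov N and Markarian R 2006 {\em Chaotic Billiards} (Providence: American
Mathematical Society)

Csisz\'ar I 1984 {\em Ann. Probab.} {\bf 12} 768

Cuny C, Dedecker J, Korepanov A and Merlev\`ede F 2024 {\em Rates in almost
sure invariance principle for nonuniformly hyperbolic maps}, arXiv:2307.12714

Dupuis P, Nuzman C and Whiting P 2004 {\em Ann. Probab.} {\bf 32} 2765

Hirata M 1993 {\em Ergod. Th. Dynam. Sys.} {\bf 13} 533

Jurga N and Todd M 2022 {\em Cover times in dynamical systems},
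arXiv:2204.05008

Katok A and Hasselblatt B 1995 {\em Introduction to the Modern Theory of
Dynamical Systems} (Cambridge: Cambridge University Press), Supplement by
A Katok and L Mendoza

Katok A and Strelcyn J-M 1986 {\em Invariant Manifolds, Entropy and Billiards;
Smooth Maps with Singularities} (Berlin: Springer)

Keane M and Smorodinsky M 1977 {\em Israel J. Math.} {\bf 26} 352

Kirsebom M, Kunde P and Persson T 2026 {\em Visiting time statistics},
arXiv:2608.01453

Korepanov A 2018 {\em Commun. Math. Phys.} {\bf 363} 173

Lozej \v C and Robnik M 2018a {\em Phys. Rev. E} {\bf 97} 012206

Lozej \v C and Robnik M 2018b {\em Phys. Rev. E} {\bf 98} 022220

P\`ene F and Saussol B 2016 {\em Ergod. Th. Dynam. Sys.} {\bf 36} 2602

Robnik M, Dobnikar J, Rapisarda A, Prosen T and Petkov\v sek M 1997
{\em New universal aspects of diffusion in strongly chaotic systems},
arXiv:chao-dyn/9706022

Vapnik V N and Chervonenkis A Ya 1971 {\em Theory Probab. Appl.} {\bf 16} 264

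Young L-S 1998 {\em Ann. Math.} {\bf 147} 585

\end{document}
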